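\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[The Joint Spectral Cycle and Localization of Indices]{The Joint Spectral Cycle and Localization of Indices over Bases of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Index theory, joint spectral flow, localization, commuting matrices, connective $K$-theory.}
\subjclass[2020]{Primary 19K56; Secondary 58J30, 19K35, 19L41.}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cond}[equation]{Condition}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:index}}
\newtheorem*{introB}{Corollary \ref{cor:BS}}
\newtheorem*{introC}{Theorem \ref{thm:denom}}
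\theoremstyle{remark}
\newtheorem{remk}[equation]{Remark}
\newtheorem{exmp}[equation]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tind}{t-ind}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\jsf}{jsf}
\DeclareMathOperator{\JSF}{JSF}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\begin{abstract}
Kubota's joint spectral flow computes the index of a Dirac operator coupled to a family of $n$ commuting self-adjoint operators when the parameter space has dimension exactly $n$. We remove this restriction. In every dimension, and without any transversality assumption, the space of lines in the joint kernels carries a canonical rational cycle, and the index is a Riemann--Roch integral over this cycle. We also find the optimal bound for its denominators.
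\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is the localization of the index of an elliptic operator on a fiber bundle to those fibers on which certain commuting operators have a common zero mode. The model is the theorem of Atiyah--Patodi--Singer~\cite{APS}, which equates the index of $d/dt+D_t$ with the spectral flow of a loop $\{D_t\}$. Kubota~\cite{Kubota} extended it to families $\{D_v(x)\}$ of commuting operators, where $x$ runs over a closed manifold $B$ and $v$ over the fiber of a real vector bundle $V$ of rank $n$. His main theorem \cite[Section 3.3]{Kubota} reads
\begin{equation}\label{eq:kubota}
\ind (D_b+D_f)=\jsf\{D(x)\}\qquad\text{if }\dim B=n.
\end{equation}
Here $D_b$ is the horizontal Dirac operator, $D_f=\sum c(v_i)D_{v_i}$, and the joint spectral flow on the right counts the joint eigenvalues that pass through $0$. The base, the total space and $V$ are assumed to be $Spin^c$.

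The equality $\dim B=n$ is essential to \eqref{eq:kubota}. If $\dim B>n$, the joint spectra do not determine the index, since a twist by a line bundle from $B$ preserves the former and in general changes the latter. Moreover, multiple eigenvalues cannot always be removed by a deformation through commuting families, and they contribute to the index.

We therefore work with eigenvectors. Let $\cZ$ be the space of pairs $(x,\ell)$, where $\ell$ is a line in the joint kernel at $x$, and let $L\to\cZ$ be the tautological line bundle. The compact space $\cZ$ may be very singular and may have the wrong dimension. We show that it nevertheless carries a canonical class
\[
\JSF(D)\in H_{\dim B-n}(\cZ;\Q),
\]
which we call the \emph{joint spectral cycle}. Where a simple eigenvalue crosses zero transversally, it is the fundamental class. If $\dim B=n$, its degree is the joint spectral flow. Thus the following theorem contains \eqref{eq:kubota}.

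\begin{introA}
Let $B$ be a closed manifold of any dimension, and $V$ a real vector bundle such that $TB\oplus V$ has even rank and a $Spin^c$ structure $\mathfrak s$. Let $M\to B$ be a fiber bundle with closed fibers, and $\{D_v(x)\}$ a family of commuting fiberwise pseudodifferential operators satisfying Condition \ref{cond:comm}. Then
\[
\ind(D_b+D_f)=\Big\langle e^{c_1(L)}\,e^{c_1(\mathfrak s)/2}\,\frac{\hat A(TB)}{\hat A(V)},\ \JSF(D)\Big\rangle .
\]
\end{introA}

It is known in much greater generality that indices of this kind are Kasparov products; see Kaad--Lesch~\cite{KL} and van den Dungen~\cite{vdD}. Our analytic step follows \cite{Kubota}. What is new is the cycle, and the evaluation of the product on it. The closest earlier result with $\dim B>n$ is due to Cibotaru~\cite{Cibotaru}. He treats a single self-adjoint operator ($n=1$) and represents the odd Chern character by degeneracy loci under transversality conditions; see also Horie~\cite{Horie2}. The formulas of Schulz-Baldes--Stoiber~\cite{SS} and Horie~\cite{Horie1} concern isolated zeros. To construct the cycle we average over all bases of joint eigenvectors. This device is borrowed from Baird's computation of the cohomology of spaces of commuting elements~\cite{Baird}.

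Kubota deduced from \eqref{eq:kubota} the theorem of Andersen~\cite{Andersen} and Fujita--Furuta--Yoshida~\cite{FFY} on Lagrangian fibrations. The regular case of our formula gives its analogue for isotropic fibrations.

\begin{introB}
Let $M$ be a closed symplectic manifold with a prequantum line bundle $E$, and $M\to B$ a locally Hamiltonian torus bundle. Then the Bohr--Sommerfeld locus $BS\subset B$ is a closed symplectic manifold, and $RR(M,E)=RR(BS,K)$, where $K$ is the line bundle of fiberwise parallel sections.
\end{introB}

Unlike the joint spectral flow, the joint spectral cycle need not be integral. Our second theorem says exactly how far from integral it can be.

\begin{introC}
Consider a continuous commuting family over a closed manifold of dimension $d\geq n$, whose joint kernels have dimension at most $m$. Then its joint spectral cycle becomes integral after multiplication by
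\[
\lcm(1,2,\ldots,r),\qquad r=\min\{m,\lfloor (d-n)/2\rfloor+1\}.
\]
For $n=1$ the cycle itself is integral. For all $n\geq2$, $d\geq n$ and $m\geq 1$, no smaller positive integer works for all such families.
\end{introC}

As a result, denominators of the Chern character force eigenvalues of high multiplicity (Corollary \ref{cor:mult}). Relations between multiplicity and the Chern character were studied for $n=1$ by Douglas--Kaminker~\cite{DK}. Theorem \ref{thm:denom} has two antecedents in homotopy theory. For trivial $V$, and for the pairings with powers of $c_1(L)$ times classes from $B$, the bound in terms of $d-n$ also follows from Adams' integrality theorem~\cite{Adams}. The special role of prime powers is familiar from the rank filtration of connective $K$-theory, by Arone~\cite{Arone} and Arone--Lesh~\cite{AL}, which Gritschacher~\cite{Gritschacher} described in terms of commuting matrices. Our proof is a direct computation and does not use these results.

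Section \ref{sec:2} constructs a Gysin map from the space of null lines to the parameter space. Section \ref{sec:3} defines the joint spectral cycle and proves the index theorem. Section \ref{sec:4} computes the cycle in several situations, and Section \ref{sec:5} treats its denominators and its uniqueness.

\medskip
\noindent{\bf Conventions.}
Parameter spaces are locally compact, separable and metrizable, and $n\geq1$. Cohomology means sheaf cohomology, and $\Hom$ between complexes of sheaves is taken in the derived category; see \cite{KS}. For a closed subset $Y\subset X$, we write $\Z_Y$ for the constant sheaf on $Y$ extended by zero, so that
\[
\Hom(\Z_Y,\cG[i])=H^i_Y(X;\cG)=H^i(X,X\setminus Y;\cG).
\]
We set $H_i(Y;\Q):=\Hom(H^i_c(Y;\Z),\Q)$. This is rational Borel--Moore homology, and it is ordinary homology for compact polyhedra. Such a class is \emph{integral} if it takes values in $\Z$. A rational cohomology class is \emph{integral} if it comes from integral cohomology. For an abelian group $G$, the symbol $G^o$ denotes $G$ twisted by the orientation bundle of $V$.

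\section{Eigenline picture of commuting families}\label{sec:2}
In this section we prove a rational splitting principle for commuting families. We use it to define a Gysin map, first in finite rank and then in general, and finally we express the Chern character by this map.

We describe families as in Segal~\cite{Segal} and \cite[Section 2]{Kubota}. Let $V\to X$ be a Euclidean vector bundle of rank $n$, and $S^V$ its fiberwise one-point compactification. Let $\cH\to X$ be a locally trivial bundle of separable Hilbert spaces.

\begin{defn}
A \emph{commuting family} is a $C_0(X)$-linear $*$-homomorphism $\varphi:C_0(V)\to\Gamma_0(X,\mathbb K(\cH))$. It is \emph{finite} if $\cH$ has finite rank.
\end{defn}

By the spectral theorem, $\varphi_x(f)$ acts by $f(\lambda)$ on mutually orthogonal eigenspaces $\cH_x(\lambda)$, where $\lambda\in S^V_x$ and $f(\infty)=0$. Every bounded subset of $V_x$ contains finitely many eigenvalues, counted with multiplicity. We call $K_x:=\cH_x(0)$ the \emph{joint kernel}, and we put
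\[
Z_r:=\{x\in X\mid \dim K_x\geq r\},\qquad
\cZ:=\{(x,\ell)\in\mathbb P(\cH)\mid \ell\subset K_x\}.
\]
Let $\rho:\cZ\to X$ be the projection, $L\to\cZ$ the tautological line bundle, and $h:=c_1(L)$.

Suppose that no eigenvalue at $x_0$ has length $\varepsilon>0$. Applying $\varphi$ to bump functions, we see that the same holds near $x_0$, and that the spectral projection for $\{|\lambda|<\varepsilon\}$ is norm continuous and of finite rank there. It follows that $Z_r$ is closed and that $\rho$ is proper. By proper base change, the complex
\[
\cA:=R\rho_*\Z
\]
is compatible with pull-back of families. We are going to construct a morphism $\cA\to\Q^o[n]$, that is, a bivariant class for $\rho$ in the sense of Fulton--MacPherson~\cite{FM}.

Let $u\in H^n_X(S^V;\Z^o)$ be the Thom class, supported on the zero section. Suppose that $\Lambda\subset\cH$ is an \emph{eigenline bundle}, meaning a line subbundle each of whose fibers lies in an eigenspace. Its eigenvalue is a continuous section $\lambda$ of $S^V$. Over $Y=\lambda^{-1}(0)$, the bundle $\Lambda$ defines a section $s:Y\to\cZ$ of $\rho$. We set
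\[
\theta(\Lambda):\ \cA\xrightarrow{\ s^*\ }\Z_Y\xrightarrow{\ \lambda^*u\ }\Q^o[n].
\]

Now let $\varphi$ be finite of rank $N$. Let $q:\tilde X\to X$ be the space of tuples $(x,\ell_1,\ldots,\ell_N)$, where the $\ell_i\subset\cH_x$ are mutually orthogonal lines, each contained in an eigenspace. The last condition says that the projections onto the $\ell_i$ commute with $\varphi_x$. Hence $\tilde X$ is closed in the flag bundle of $\cH$, and $q$ is proper. The symmetric group $\mathfrak S_N$ acts freely on $\tilde X$, and $q^*\cH$ is the orthogonal sum of eigenline bundles $L_1,\ldots,L_N$.

\begin{lem}[cf.\ Baird~\cite{Baird}]\label{lem:split}
Let $\cF$ be a bounded complex of sheaves on $X$, and $\cG$ a local system of finite dimensional $\Q$-vector spaces. Then
\[
q^*:\Hom(\cF,\cG[i])\longrightarrow\Hom(q^*\cF,q^*\cG[i])^{\mathfrak S_N}
\]
is an isomorphism.
\end{lem}

\begin{proof}
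Factor $q$ as $\tilde X\xrightarrow{q_1}\tilde X/\mathfrak S_N\xrightarrow{q_2}X$. The fiber of $q_2$ at $x$ is the product of the spaces $(U(m)/T^m)/\mathfrak S_m$, where $m$ runs over the multiplicities of all eigenvalues at $x$, including $\infty$. Since $H^*(U(m)/T^m;\Q)$ is the regular representation of $\mathfrak S_m$, this fiber is rationally acyclic. By proper base change, $\cG\to Rq_{2*}q_2^*\cG$ is an isomorphism. By adjunction, $q_2^*$ is bijective on the morphisms in question.

The map $q_1$ is a Galois covering. Averaging over $\mathfrak S_N$ is an idempotent endomorphism of $q_{1*}q^*\cG$ with image $q_2^*\cG$. A second use of adjunction finishes the proof.
\end{proof}

The sum $\sum_i\theta(L_i)$ is $\mathfrak S_N$-invariant. Hence there is a unique morphism $\tau(\varphi):\cA\to\Q^o[n]$ with
\begin{equation}\label{eq:tau}
q^*\tau(\varphi)=\theta(L_1)+\cdots+\theta(L_N).
\end{equation}

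\begin{prp}\label{prp:tau}
For finite families the following hold.
\begin{enumerate}
\item The morphism $\tau$ is compatible with pull-back.
\item If $\cH$ is an orthogonal sum of eigenline bundles $\Lambda_i$, then $\tau=\sum\theta(\Lambda_i)$.
\item If all joint kernels of $\varphi''$ vanish, then $\tau(\varphi'\oplus\varphi'')=\tau(\varphi')$.
\item Over $X\setminus Z_2$ we have $\cA=\Z_{Z_1\setminus Z_2}$ and $\tau=\lambda^*u$. Here $\lambda$ is the shortest eigenvalue, which is defined near $Z_1\setminus Z_2$.
\end{enumerate}
\end{prp}

\begin{proof}
The first assertion follows from uniqueness in \eqref{eq:tau}. In (2), the $\Lambda_i$ define a section of $q$, along which we pull back \eqref{eq:tau}. For (3), pass to the fiber product of the spaces $\tilde X$ of $\varphi'$ and of $\varphi''$. This pull-back is injective by two applications of Lemma \ref{lem:split}. After it the two sides agree by (2), since the lines of $\varphi''$ have $\theta=0$. For (4), by excision we may restrict to the open set on which one simple finite eigenvalue is strictly shorter than all the others. There we apply (3) and (2).
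\end{proof}

\subsection*{Infinite rank}
Let $X$ be compact and $\varphi$ arbitrary. For $0<\varepsilon\leq\infty$, define $\kappa_\varepsilon:S^V\to S^V$ by $\kappa_\varepsilon(v)=v/(1-|v|/\varepsilon)$ for $|v|<\varepsilon$, and $\kappa_\varepsilon(v)=\infty$ otherwise. These maps depend continuously on $\varepsilon$, and $\kappa_\infty$ is the identity.

A \emph{finite model} of $\varphi$ consists of a number $\varepsilon>0$ and a norm continuous bundle map $J:\cH\to X\times\C^N$ such that $J^*J\xi=\xi$ whenever $\xi\in\cH_x(\lambda)$ and $|\lambda|<\varepsilon$. It defines a finite family
\[
\psi(f):=J\varphi(f\circ\kappa_\varepsilon)J^*,
\]
and $J$ identifies the pairs $(\cZ,L)$ of $\varphi$ and $\psi$.

\begin{lem}\label{lem:model}
Finite models exist, and $\tau(\psi)$ does not depend on the model.
\end{lem}

\begin{proof}
Cover $X$ by finitely many open sets $U_i$ such that, for some $\varepsilon_i>0$, the spectral subspaces for $\{|\lambda|<\varepsilon_i\}$ form a trivial bundle over $U_i$. Let $J_i$ be the spectral projection followed by a unitary trivialization, and $\{\chi_i\}$ a subordinate partition of unity. Then $J=(\sqrt{\chi_i}J_i)_i$ and $\varepsilon=\min\varepsilon_i$ form a model.

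A continuous path of models defines a finite family over $X\times[0,1]$, whose complex is $\mathrm{pr}^*\cA$. Since $R\mathrm{pr}_*\Q=\Q$, every morphism $\mathrm{pr}^*\cA\to\Q^o[n]$ is pulled back from $X$. So $\tau$ is constant along the path. Given two models $J$ and $J'$, we first decrease the two values of $\varepsilon$ to a common one, and then use the path $(\cos t\cdot J,\sin t\cdot J')$ for $0\le t\le\pi/2$. The zero summands at its ends do not matter, by Proposition \ref{prp:tau} (3).
\end{proof}

We set $\tau(\varphi):=\tau(\psi)$. If $\varphi$ is finite, this agrees with the previous definition, as one sees by taking an isometric $J$ and letting $\varepsilon\to\infty$. Assertions (1) and (4) of Proposition \ref{prp:tau} remain valid, the latter because $\kappa_\varepsilon^*u=u$. Thus, if $X$ is compact or $\varphi$ is finite, $\tau$ induces a Gysin map
\[
\rho_!:H^i_c(\cZ;\Z)=H^i_c(X;\cA)\longrightarrow H^{i+n}_c(X;\Q^o).
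\]
It is linear over $H^{\rm even}(X)$, and we extend it $\Q$-linearly. For a finite family over a compact space, with $\lambda_i$ the eigenvalue of $L_i$, equation \eqref{eq:tau} gives
\begin{equation}\label{eq:powers}
q^*\rho_!(h^j)=\sum_{i=1}^N\lambda_i^*u\cdot c_1(L_i)^j .
\end{equation}

Let $W$ be another real vector bundle over $X$, with Thom class $u_W$. The pull-back of $\varphi$ to $W$ is a $*$-homomorphism $C_0(W\oplus V)\to\Gamma_0(W,\mathbb K(\cH))$. It induces a map $\varphi_*:K^*_c(W\oplus V)\to K^*_c(W)$.

\begin{prp}\label{prp:ch}
Let $X$ be compact and $\sigma\in K_c^*(W\oplus V)$. Write $\ch\sigma=u_W\cdot u\cdot\alpha$, where $\alpha$ is a rational class on $X$ twisted by the orientation bundle of $W\oplus V$. Then
\[
\ch(\varphi_*\sigma)=u_W\cdot\rho_!(e^h)\cdot\alpha .
\]
\end{prp}

\begin{proof}
Let $\psi$ come from a finite model. The family $\varphi$ is homotopic to $\varphi\circ\kappa_\varepsilon^*$, and $J$ is a unitary equivalence between the essential submodules of $\varphi\circ\kappa_\varepsilon^*$ and $\psi$. Hence $\varphi_*=\psi_*$, and we may assume that $\varphi$ is finite.

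Each $\lambda_i$ induces a based map from the Thom space of $q^*W$ to that of $W\oplus V$, and $q^*\varphi_*\sigma=\sum_i\lambda_i^*\sigma\otimes L_i$. Therefore
\[
q^*\ch(\varphi_*\sigma)=q^*u_W\cdot\Big(\sum_i\lambda_i^*u\cdot e^{c_1(L_i)}\Big)\cdot q^*\alpha .
\]
The assertion follows from \eqref{eq:powers}, because $q^*$ is injective on $H^*_c(W;\Q)$ by the Thom isomorphism and Lemma \ref{lem:split}.
\end{proof}

\section{The joint spectral cycle}\label{sec:3}
We now define the cycle, compare it with the joint spectral flow, and prove the index formula.

\subsection{Definition and first properties}
Let $B$ be a $d$-dimensional manifold without boundary, and assume that $TB\oplus V$ is oriented. Then $\Z^o$ is the orientation sheaf of $B$, and we have the integral $\int_B:H^d_c(B;\Q^o)\to\Q$. Let $\varphi$ be a commuting family over $B$. If $B$ is not compact, we assume that $\varphi$ is finite.

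\begin{defn}
The \emph{joint spectral cycle} $\JSF(\varphi)\in H_{d-n}(\cZ;\Q)$ is given by
\[
\langle a,\JSF(\varphi)\rangle:=\int_B\rho_!(a),\qquad a\in H^{d-n}_c(\cZ;\Z).
\]
\end{defn}

We call $(x,\ell)\in\cZ$ \emph{regular} if $\dim K_x=1$ and the shortest eigenvalue $\lambda$ is smooth and transverse to the zero section near $x$. The regular points form an open subset $\cZ^{\reg}$ of $\cZ$. It is identified with a $(d-n)$-dimensional submanifold of $B$ with normal bundle $V$. We orient it so that $\lambda^*u$ is its Poincar\'e dual.

The joint spectrum of $\varphi$, counted with multiplicity, is a section of a bundle of spaces $K(\Z,n)$ by the Dold--Thom theorem. It defines a class $j_*[\varphi]\in H^n(B;\Z^o)$. For closed $B$ with $d=n$, the joint spectral flow is defined in \cite[Section 3]{Kubota} as $\jsf(\varphi)=\int_Bj_*[\varphi]$.

\begin{prp}\label{prp:basic}
\mbox{}
\begin{enumerate}
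\item The restriction of $\JSF(\varphi)$ to $\cZ^{\reg}$ is the fundamental class. If $\cZ\setminus\cZ^{\reg}$ has covering dimension less than $d-n$, this property determines $\JSF(\varphi)$.
\item If $B$ is closed, then $\rho_!(1)$ is the rational image of $j_*[\varphi]$. In particular $\langle1,\JSF(\varphi)\rangle=\jsf(\varphi)$ when $d=n$.
\end{enumerate}
\end{prp}

\begin{proof}
The first claim is Proposition \ref{prp:tau} (4). Under the dimension hypothesis $H_c^{d-n}(\cZ\setminus\cZ^{\reg})=0$, so $H_c^{d-n}(\cZ^{\reg})\to H_c^{d-n}(\cZ)$ is onto.

For (2) we may pass to a finite model, which changes the joint spectrum by a homotopy. After pull-back by $q$, the joint spectrum is the sum of the sections $\lambda_i$. Hence $q^*j_*[\varphi]=\sum\lambda_i^*u$. Now use \eqref{eq:powers} with $j=0$ and Lemma \ref{lem:split}.
\end{proof}

\subsection{An index theorem}
Let $B$ be a closed Riemannian manifold of dimension $d$. Suppose that $TB\oplus V$ has even rank and a $Spin^c$ structure $\mathfrak s$. Let $S$ be the $\Z/2$-graded spinor bundle, with self-adjoint Clifford multiplication $c$ satisfying $c(w)^2=|w|^2$. We put
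\[
\cT:=e^{c_1(\mathfrak s)/2}\hat A(TB)\hat A(V)^{-1}\in H^{\rm even}(B;\Q).
\]

We use two standard formulas from \cite{AS}. The Thom class $\sigma_S=[S,c]\in K^0_c(TB\oplus V)$ satisfies
\begin{equation}\label{eq:thom}
\ch\sigma_S=\pm\, u_{TB}\cdot u\cdot e^{c_1(\mathfrak s)/2}\hat A(TB)^{-1}\hat A(V)^{-1}.
\end{equation}
The topological index of a class $\sigma\in K^0_c(TB)$ with $\ch\sigma=u_{TB}\cdot\alpha$ is
\begin{equation}\label{eq:tind}
\tind\sigma=\pm\int_B\alpha\cdot\hat A(TB)^2 .
\end{equation}
The sign in \eqref{eq:tind} depends only on $d$, and the sign in \eqref{eq:thom} is reversed with the grading of $S$. We grade $S$ so that the two signs agree.

Let $\pi:M\to B$ be a smooth fiber bundle with closed fibers, equipped with a horizontal distribution and a metric on the fibers. Let $E\to M$ be a Hermitian vector bundle with a unitary connection. Fibers of dimension zero are allowed, so that families of matrices are included. We consider formally self-adjoint first order pseudodifferential operators $D_v(x)$ on $C^\infty(M_x,E)$, for $v\in V_x$, which depend smoothly on $x$. As in \cite{Kubota}, we require the following.

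\begin{cond}\label{cond:comm}
\mbox{}
\begin{enumerate}
\item The map $v\mapsto D_v(x)$ is linear, and its values commute with each other.
\item For an orthonormal basis $\{v_i\}$ of $V_x$, the operator $\Delta(x):=\sum D_{v_i}(x)^2$ is elliptic.
\end{enumerate}
\end{cond}

The $D_v(x)$ preserve the eigenspaces of $\Delta(x)$. Hence $\cH_x:=L^2(M_x,E)$ is the Hilbert sum of the spaces $\cH_x(\lambda)=\{\xi\mid D_v\xi=\langle\lambda,v\rangle\xi\text{ for all }v\}$. If $R$ is not an eigenvalue of $\Delta(x_0)$, the spectral subspaces of $\Delta(x)$ for $[0,R)$ form a smooth bundle of finite rank near $x_0$, on which the $D_v$ act as smooth commuting matrices. So the joint functional calculus is a nondegenerate commuting family $\varphi$. We write $\JSF(D)$ for its cycle.

On $C^\infty(M,\pi^*S\otimes E)$ we define
\[
D_f:=\sum_ic(v_i)D_{v_i},\qquad D_b:=-\sqrt{-1}\sum_ac(e_a)\nabla_a .
\]
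Here $\{e_a\}$ is a local orthonormal frame of $TB$, and $\nabla_a$ is the covariant derivative along the horizontal lift of $e_a$. We include in $\nabla_a$ the scalar mean curvature term that makes $D_b$ symmetric; a term of order zero has no effect on the index. By the index of an odd operator we mean that of its part from even to odd sections.

\begin{thm}\label{thm:index}
The operator $D_b+D_f$ is self-adjoint on the Sobolev space $H^1$ and has compact resolvent. Its index is
\[
\ind(D_b+D_f)=\big\langle e^{c_1(L)}\cdot\rho^*\cT,\ \JSF(D)\big\rangle .
\]
\end{thm}

For $d=n$ only the constant term $1$ of $e^{c_1(L)}\rho^*\cT$ contributes, and Proposition \ref{prp:basic} (2) gives \eqref{eq:kubota}. We begin the proof with the analytic assertions.

\begin{lem}\label{lem:analysis}
The operator $A:=D_b+D_f$ is self-adjoint on $H^1$ and has compact resolvent. Moreover $2\,\mathrm{Re}\langle D_f\xi,A\xi\rangle\geq-C\|\xi\|^2$ on $H^1$ for some $C>0$.
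\end{lem}

\begin{proof}
Let $\xi$ be smooth, and let $C$ denote various constants. Since $c(e_a)$ anticommutes with $D_f$, we have
\[
P:=D_bD_f+D_fD_b=-\sqrt{-1}\sum c(e_a)[\nabla_a,D_f].
\]
In a local trivialization, $\nabla_a$ is a derivative in the base variables plus a fiberwise first order operator with scalar principal symbol. So $P$ is a smooth family of fiberwise operators of order one. Since $D_f^2=\Delta$ is fiberwise elliptic, the vertical $H^1$-norm of $\xi$ is at most $C(\|D_f\xi\|+\|\xi\|)$. Consequently
\[
|\langle P\xi,\xi\rangle|\leq\tfrac12\|D_f\xi\|^2+C\|\xi\|^2 .
\]
This proves the inequality of the lemma, whose left side is $2\|D_f\xi\|^2+\langle P\xi,\xi\rangle$. It also gives
\[
\|A\xi\|^2\geq\|D_b\xi\|^2+\tfrac12\|D_f\xi\|^2-C\|\xi\|^2 .
\]
The operator $D_b^2$ differs from the horizontal connection Laplacian by a first order differential operator. Hence $\|\xi\|_{H^1}^2\leq C(\|A\xi\|^2+\|\xi\|_{H^1}\|\xi\|)$, and the closure of $A$ has domain $H^1$.

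Let $X_j$ be the covariant derivatives along finitely many vector fields that span $TM$, and put $Q=1+\sum X_j^*X_j$. The operators $A$ and $[X_j,A]$ are bounded from $H^1$ to $L^2$; for $[X_j,D_f]$ we also use that $D_f$ has bounded commutators with smooth functions on $M$. Thus $\|A\xi\|\le C\|Q\xi\|$ and
\[
|\langle A\xi,Q\xi\rangle-\langle Q\xi,A\xi\rangle|\leq2\sum_j|\langle[X_j,A]\xi,X_j\xi\rangle|\leq C\|Q^{1/2}\xi\|^2 .
\]
These are the hypotheses of Nelson's commutator theorem \cite[Theorem X.37]{RS}, so $A$ is essentially self-adjoint. Its resolvent is compact by Rellich's lemma.
\end{proof}

We need two results from $KK$-theory.

\begin{thm}[Kucerovsky~\cite{Kucerovsky}]\label{thm:kuc}
Let $(\cE_1,F_1)$, $(\cE_2,F_2)$ and $(\cE_1\hat\otimes_{\cC}\cE_2,F)$ be unbounded Kasparov modules for $(\C,\cC)$, $(\cC,\cC')$ and $(\C,\cC')$. Write $T_s\omega=s\hat\otimes\omega$. Then the third module represents the Kasparov product of the first two, provided that the following hold.
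\begin{enumerate}
\item For homogeneous $s$ spanning a dense subspace of $\cE_1$, the maps $T_s$ and $T_s^*$ preserve the domains, and $FT_s-(-1)^{|s|}T_sF_2$ and $T_s^*F-(-1)^{|s|}F_2T_s^*$ are bounded.
\item $\dom F\subset\dom(F_1\hat\otimes1)$.
\item $\langle(F_1\hat\otimes1)\xi,F\xi\rangle+\langle F\xi,(F_1\hat\otimes1)\xi\rangle\geq-C\langle\xi,\xi\rangle$ on $\dom F$.
\end{enumerate}
\end{thm}

From now on $\cC$ is the algebra of continuous sections of the complex Clifford bundle of $TB$. On $\Omega:=\bigwedge^*TB\otimes\C$ there are two anticommuting Clifford actions
\[
c_+(\zeta)=\mathrm{ext}(\zeta)+\mathrm{int}(\zeta),\qquad c_-(\zeta)=\sqrt{-1}\,(\mathrm{ext}(\zeta)-\mathrm{int}(\zeta)).
\]
The second is the symbol of the de Rham operator $D_{\rm dR}$. Letting $\cC$ act by $c_+$, we obtain classes
\begin{align*}
[d_B]&=[L^2(B,\Omega),D_{\rm dR}]\in KK(\cC,\C),\\
\beta&=[\Gamma_0(TB,\Omega),c_-(\zeta)]\in KK(\cC,C_0(TB)).
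\end{align*}

\begin{thm}[{Kasparov~\cite[Section 2]{Kasparov}}]\label{thm:kas}
The class $[d_B]$ is the product of $\beta$ and the Dolbeault class of $TB$. Since pairing with the latter is the topological index,
\[
y\otimes_{\cC}[d_B]=\tind(y\otimes_{\cC}\beta)\qquad\text{for all }y\in KK(\C,\cC).
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Let $\gamma$ be the grading of $S$, and $\cE$ the space of continuous sections of $S\otimes\cH$. The formula $s\cdot\zeta:=-\sqrt{-1}\,c(\zeta)\gamma s$, for $\zeta\in TB$, defines a right action of $\cC$ on $\cE$ that commutes with $D_f$. We give $\cE$ the $\cC$-valued inner product whose scalar part is the fiberwise inner product. The operator $D_f$ is obtained from $c(v)$ on $\Gamma_0(V,S)$ by applying $\varphi$, so it is regular and self-adjoint with compact resolvent. We get a class $y=[\cE,D_f]\in KK(\C,\cC)$.

We identify $\cE\hat\otimes_{\cC}\Gamma(\Omega)$ with $\cE$ by $s\hat\otimes c_+(a)1\mapsto s\cdot a$. From $c_-(\zeta)c_+(a)1=(-1)^{|a|}\sqrt{-1}\,c_+(a\zeta)1$ we obtain
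\begin{equation}\label{eq:symbol}
c(\zeta)T_s=(-1)^{|s|}T_s\,c_-(\zeta).
\end{equation}
Let $s$ be a homogeneous smooth section of $\pi^*S\otimes E$. By \eqref{eq:symbol} and the Leibniz rule, $(AT_s-(-1)^{|s|}T_sD_{\rm dR})\omega$ contains no derivative of $\omega$. Hence this operator and its formal adjoint are bounded. The maps $T_s$ and $T_s^*$ preserve $H^1$. The other two conditions of Theorem \ref{thm:kuc} hold by Lemma \ref{lem:analysis}. Therefore
\[
\ind A=y\otimes_{\cC}[d_B].
\]

Next consider $F=c(\zeta)+D_f$ on $\Gamma_0(TB,S\otimes\cH)$. By definition it represents $\varphi_*\sigma_S$. By \eqref{eq:symbol} we have $FT_s-(-1)^{|s|}T_sc_-(\zeta)=T_{D_fs}$, which gives condition (1). Conditions (2) and (3) hold because the two summands of $F$ anticommute. Hence $y\otimes_{\cC}\beta=\varphi_*\sigma_S$.

Theorem \ref{thm:kas} now gives $\ind A=\tind(\varphi_*\sigma_S)$. By Proposition \ref{prp:ch} with $W=TB$, together with \eqref{eq:thom} and \eqref{eq:tind},
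\[
\ind A=\int_B\rho_!(e^h)\cdot\cT=\int_B\rho_!(e^h\cdot\rho^*\cT)=\langle e^h\cdot\rho^*\cT,\JSF(D)\rangle .\qedhere
\]
\end{proof}

\begin{remk}
The $Spin^c$ structure was used only in \eqref{eq:thom}. If $TB\oplus V$ is merely oriented and $S$ is any graded Clifford module bundle over it, write $\ch[S,c]=u_{TB}\cdot u\cdot\alpha$. The same proof gives the theorem with $\cT=\pm\alpha\hat A(TB)^2$, the sign being that of \eqref{eq:tind}.
\end{remk}

\section{Applications}\label{sec:4}
We evaluate the joint spectral cycle, first at regular points and then at a singular one.

\subsection{Counting null lines}
Put $d-n=2k\geq0$. Smooth sections $w_1,\ldots,w_k$ of $E$ define a section $\xi\mapsto(\langle w_i,\xi\rangle)_i$ of $(L^*)^{\oplus k}$ over $\cZ$. Its zero set $\cZ_w$ consists of the null lines that are orthogonal to every $w_i$.

\begin{cor}\label{cor:reg}
In the situation of Theorem \ref{thm:index} the following hold.
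\begin{enumerate}
\item If every point of $\cZ$ is regular, then
\[
\ind(D_b+D_f)=\int_{Z_1}e^{c_1(K)}e^{c_1(\mathfrak s)/2}\hat A(TZ_1).
\]
\item Suppose that $\cT=1$, and that $\cZ_w$ consists of regular points at which the above section vanishes transversally. Then, counting these points with signs,
\[
\ind(D_b+D_f)=\frac{(-1)^k}{k!}\,\#\cZ_w .
\]
\end{enumerate}
\end{cor}

\begin{proof}
In (1), the cycle is $[Z_1]$ by Proposition \ref{prp:basic}, and $TB|_{Z_1}\cong TZ_1\oplus V$. In (2), the index is $\langle h^k,\JSF(D)\rangle/k!$. The section lifts the Euler class $(-h)^k$ to a class supported on $\cZ_w$, and hence to $H^{2k}_c(\cZ^{\reg})$. There the cycle is the fundamental class.
\end{proof}

In (2) nothing is assumed about $\cZ$ away from $\cZ_w$. For $n=1$, counts of this kind are due to Cibotaru~\cite{Cibotaru}.

\subsection{Isotropic torus fibrations}
Let $(M,\omega)$ be a closed symplectic manifold. We call $\pi:M\to B$ a \emph{locally Hamiltonian torus bundle} if, locally over $B$, it is the orbit map of a free Hamiltonian $T^n$-action, and these actions agree on overlaps up to automorphisms of $T^n$. Lagrangian torus bundles are the case $\dim M=2n$.

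Let $(E,\nabla)$ be a prequantum line bundle. The \emph{Bohr--Sommerfeld locus} $BS$ is the set of $x$ for which the space $K_x$ of parallel sections of $E|_{M_x}$ is nonzero. We write $RR$ for the index of the twisted $Spin^c$ Dirac operator of a compatible almost complex structure.

\begin{cor}\label{cor:BS}
The locus $BS$ is a closed symplectic manifold of dimension $\dim M-2n$, and $RR(M,E)=RR(BS,K)$.
\end{cor}

\begin{proof}
Let $V$ be the bundle of Lie algebras of the tori. The quotient of $TM$ by the local actions is a symplectic vector bundle over $B$. Choose a compatible complex structure on it. The resulting metric splits it as $TB\oplus V$, and the complex structure gives $\mathfrak s$. The fibers are isotropic, so $\nabla$ is flat along them, and $D_v:=-\sqrt{-1}\,\nabla_v$ satisfies Condition \ref{cond:comm}. Its joint kernel is $K_x$. The operator $D_b+D_f$ has the symbol of the $Spin^c$ Dirac operator of $M$ twisted by $E$.

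Let $\mu$ be a local moment map, normalized so that the Kostant operators $\nabla_v-\sqrt{-1}\,\mu_v$ preserve the connection. For $v$ in the integral lattice, the exponential of this operator is a parallel automorphism of $E$, hence locally constant. So the joint eigenvalues at $x$ are simple, and they are the translates by $\mu(x)$ of a locally constant coset of the weight lattice. The action is free, so $\mu$ is a submersion. Thus all points of $\cZ=BS$ are regular, and $BS$ is locally a symplectic quotient.

As a complex bundle, $(TB\oplus V)|_{BS}\cong T(BS)\oplus(V\otimes\C)$, and $c_1(V\otimes\C)$ is torsion. Corollary \ref{cor:reg} (1) gives $RR(M,E)=\pm RR(BS,K)$. The sign compares our grading and orientation with the complex ones. This is a matter of linear algebra at a point, so the sign depends only on $n$ and $k$. For $M=T^{2n}\times\C P^k$ both Riemann--Roch numbers are positive, and so the sign is $+$.
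\end{proof}

Theorem \ref{thm:index} applies equally to a bundle $E$ of any rank with a unitary connection that is flat along the fibers. In that case $BS$ need not be a manifold, and the singular points matter.

\subsection{A singular crossing}
A commuting pair of Hermitian matrices is the same as a normal matrix, so for $n=2$ we take $V=\C$.

\begin{exmp}\label{ex:half}
Over $B=\C^2$, consider the continuous family of normal matrices
\[
N(z,w)=\begin{pmatrix}-w&z|z|^{-1/2}\\ |z|^{1/2}&-w\end{pmatrix},
\]
with eigenvalues $\pm\sqrt z-w$. For $z=w^2\neq0$ the kernel is spanned by $(w/|w|,1)$, and these points are regular. At the origin the kernel is $\C^2$. So $\cZ$ is $\C P^1$ with a half-infinite cylinder attached along the equator.

The cycle has weight $1$ on the cylinder. Let $a_+$ and $a_-$ be its weights on the two hemispheres, taken with their complex orientations. Since it is a cycle, $a_+-a_-=\pm1$. Let $\iota$ be the matrix exchanging the two coordinates. Then $\iota N(\bar z,\bar w)\iota=N(z,w)^*$. This symmetry preserves the orientation of $B$ and reverses that of $V$, so it changes the sign of the cycle. It acts on $\C P^1$ holomorphically and exchanges the hemispheres. Hence $a_+=-a_-$, and the two weights are $1/2$ and $-1/2$.
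\end{exmp}

\section{Denominators of the joint spectral cycle}\label{sec:5}
Example \ref{ex:half} raises the question of which fractions can occur. Put
\[
l_r:=\lcm(1,\ldots,r),\qquad g_r:=\gcd\Big\{\binom ra\ \Big|\ 0<a<r\Big\}\quad(r\geq2).
\]
It is classical that $g_r=p$ if $r$ is a power of a prime $p$, and that $g_r=1$ otherwise. Therefore $l_r=g_2g_3\cdots g_r$.

\begin{thm}\label{thm:denom}
Let $\varphi$ be a commuting family over a closed $d$-dimensional manifold $B$, with $\dim K_x\leq m$ for all $x$, where $m\geq1$.
\begin{enumerate}
\item Let $a\in H^i(\cZ;\Z)$ and $r=\min\{m,\lfloor i/2\rfloor+1\}$. Then $l_r\,\rho_!(a)$ is integral. If $n=1$, then $\rho_!(a)$ is integral.
\item Suppose that $d\geq n$ and that $TB\oplus V$ is oriented. Let $r=\min\{m,\lfloor(d-n)/2\rfloor+1\}$. Then $l_r\JSF(\varphi)$ is integral. If $n=1$, then $\JSF(\varphi)$ is integral.
\item For all $n\geq2$, $d\geq n$ and $m\geq1$, there is a family as in {\rm(2)} such that the values of $\JSF(\varphi)$ on $H^{d-n}(\cZ;\Z)$ form exactly the group $l_r^{-1}\Z$.
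\end{enumerate}
\end{thm}

The proof has three steps. We compute the lowest homology of the cone of commuting matrices, transfer the result to a universal family, and then extend an integral class across one multiplicity at a time.

Let $C_n(r)$ be the space of commuting $n$-tuples of Hermitian $r\times r$ matrices. It is the cone on a compact polyhedron, so its integral Borel--Moore homology is $H_i^{\BM}(C_n(r))=H_i(C_n(r),C_n(r)\setminus\{0\})$.

\begin{lem}\label{lem:cone}
We have $H^{\BM}_i(C_n(r))=0$ for $i<n+2r-2$. For $r\geq2$, the group $H^{\BM}_{n+2r-2}(C_n(r))$ vanishes if $n=1$ and is annihilated by $g_r$ if $n\geq3$.
\end{lem}

\begin{proof}
For $n=1$ the space is $\R^{r^2}$, and $r^2\geq2r-1$ with equality only for $r=1$.

Let $n\geq2$. In the manner of Fox--Neuwirth~\cite{FN}, we stratify $C_n(r)$ by the multiplicities $(r_1,\ldots,r_s)$ of the eigenvalues $t_1<\cdots<t_s$ of the last matrix. The strata with at most $s$ parts form a closed set. Each stratum is a fiber bundle over the compact simply connected manifold $U(r)/\prod U(r_j)$, with fiber $\R^s\times\prod_jC_{n-1}(r_j)$. By induction on $n$, the K\"unneth formula and the Serre spectral sequence, its Borel--Moore homology vanishes below the degree
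\begin{equation}\label{eq:bound}
s+\sum_j(n+2r_j-3)=2r+s(n-2).
\end{equation}
This number is at least $n+2r-2$, which proves the first assertion.

Let $n=2$. Each stratum is then homeomorphic to an oriented vector bundle of rank $s+\sum r_j^2=2r+\sum(r_j-1)^2$. So only the open stratum $(1,\ldots,1)$ has homology in degrees at most $2r$. Restriction to it gives $H^{\BM}_{2r}(C_2(r))\cong\Z$, a generator $y_r$ corresponding to the class of a fiber. The subspace $\C^r$ of diagonal pairs meets the open stratum in $r!$ fibers. These are permuted by the permutation matrices, which preserve the orientation of $\C^r$ and act trivially on homology because $U(r)$ is connected. Hence, with a suitable choice of sign, $[\C^r]=r!\,y_r$. It follows that for $a+b=r$ the block sum $C_2(a)\times C_2(b)\to C_2(r)$ satisfies
\begin{equation}\label{eq:binom}
y_a\times y_b\longmapsto\binom ra\,y_r .
\end{equation}

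Let $n\geq3$. For $s\geq2$ the number \eqref{eq:bound} exceeds $n+2r-2$. Therefore the closed stratum $C_{n-1}(r)\times\R$, on which the last matrix is scalar, gives a surjection
\[
H^{\BM}_{n+2r-3}(C_{n-1}(r))\longrightarrow H^{\BM}_{n+2r-2}(C_n(r)).
\]
It remains to show that $g_r$ annihilates the class of $y_r\times[\R]$ in $C_3(r)$. For $0<a<r$, consider the proper map
\[
C_2(a)\times C_2(b)\times\R^2\to C_3(r),\qquad(T,T',t,t')\mapsto(T\oplus T',\ t1_a\oplus t'1_b).
\]
By \eqref{eq:binom}, it sends $y_a\times y_b\times[\{t=t'\}]$ to $\binom ra\,y_r\times[\R]$. The line $\{t=t'\}$ bounds a half-plane, so this class is zero.
\end{proof}

Next we introduce the universal family. Fix $N$, and let $\cX\to B$ be the bundle whose fiber at $x$ is the space of $*$-homomorphisms $C_0(V_x)\to M_N(\C)$. This fiber is the compact real algebraic set of commuting Hermitian tuples $(T_0,\ldots,T_n)$ with $\sum T_i^2=1$. The space $\cX$ carries a tautological finite family, and each family on $B\times\C^N$ is its pull-back by a section. Until the proof of the theorem, $Z_r$ and $\cA$ refer to the tautological family. We put $\Sigma_r:=Z_r\setminus Z_{r+1}$.

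Order the eigenvalues so that $|\lambda_1|\leq\cdots\leq|\lambda_N|\leq|\lambda_{N+1}|:=\infty$. For $1\le r\leq N$, consider the open set $O_r:=\{|\lambda_r|<|\lambda_{r+1}|\}$. Then
\begin{equation}\label{eq:cover}
\cX\setminus Z_{r+1}=(\cX\setminus Z_r)\cup O_r,\qquad O_r\cap Z_r=\Sigma_r .
\end{equation}
Moving $\lambda_1,\ldots,\lambda_r$ to $0$ defines a retraction $O_r\to\Sigma_r$. Its fiber consists of the commuting tuples on the $r$-dimensional joint kernel whose eigenvalues are shorter than $R=|\lambda_{r+1}|$. Applying $\kappa_R$ to these tuples, we identify $O_r$ with a locally trivial bundle over $\Sigma_r$ with fiber $C_n(r)$. Its structure group is $O(n)\times U(r)$, and its zero section is $\Sigma_r$.

\begin{lem}\label{lem:purity}
Let $G$ be an abelian group and $r\ge1$. Then $H^i_{Z_r}(\cX;G^o)=0$ for $i<n+2r-2$. For $r\geq2$, the group $H^{n+2r-2}_{Z_r}(\cX;G^o)$ vanishes if $n=1$ and is annihilated by $g_r$ if $n\geq3$.
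\end{lem}

\begin{proof}
We use descending induction on $r$; for $r>N$ the set $Z_r$ is empty. By \eqref{eq:cover} and excision there is an exact sequence
\[
H^i_{Z_{r+1}}(\cX;G^o)\to H^i_{Z_r}(\cX;G^o)\to H^i(O_r,O_r\setminus\Sigma_r;G^o).
\]
The first group vanishes for $i<n+2r$. All spaces here are locally contractible, so we can compute the third group by the Serre spectral sequence of $O_r\to\Sigma_r$. By Lemma \ref{lem:cone}, it vanishes for $i<n+2r-2$. For $i=n+2r-2$ it is the group of sections of a local system with stalk $\Hom(H^{\BM}_i(C_n(r)),G)$, and Lemma \ref{lem:cone} applies again.
\end{proof}

The fiber of $\rho$ at $x$ is $\mathbb P(K_x)$. Hence the odd cohomology sheaves of $\cA$ vanish, and the section $h^{r-1}$ identifies the cohomology sheaf in degree $2r-2$ with $\Z_{Z_r}$. Let $\cA_r\to\cA$ be the canonical truncation in degrees at most $2r-2$. Then $\cA_1=\Z_{Z_1}$, and there are distinguished triangles
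\begin{equation}\label{eq:triangle}
\cA_{r-1}\longrightarrow\cA_r\longrightarrow\Z_{Z_r}[2-2r]\longrightarrow\cA_{r-1}[1].
\end{equation}

\begin{lem}\label{lem:extend}
Let $\eta:\cA\to G^o[n]$ be a morphism whose restriction to $\cX\setminus Z_2$ is zero, and let $\eta_r$ be its composite with $\cA_r\to\cA$. Then $\eta_r=0$ if $n=1$, and $l_r\eta_r=0$ if $n\geq3$.
\end{lem}

\begin{proof}
The class $\eta_1\in H^n_{Z_1}(\cX;G^o)$ vanishes outside $Z_2$. So it comes from $H^n_{Z_2}(\cX;G^o)$, which is zero by Lemma \ref{lem:purity}. For $r\geq2$, the triangle \eqref{eq:triangle} gives an exact sequence
\[
H^{n+2r-2}_{Z_r}(\cX;G^o)\to\Hom(\cA_r,G^o[n])\to\Hom(\cA_{r-1},G^o[n]).
\]
Let $n\geq3$. By induction $l_{r-1}\eta_r$ comes from the first group, so it is annihilated by $g_r$; and $g_rl_{r-1}=l_r$. For $n=1$ the first group is zero, and the same induction gives $\eta_r=0$.
\end{proof}

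To show that the bound is attained, we need families with small kernels. For trivial $V$, let $b\in K^n_c(\R^n)$ be the Bott class, normalized by $\ch b=u$. We call $\varphi_*b\in K^n(B)$ the \emph{index class} of $\varphi$. Proposition \ref{prp:ch} with $W=0$ says that
\begin{equation}\label{eq:chtriv}
\rho_!(h^j)=j!\,\ch_{(n+2j)}(\varphi_*b),
\end{equation}
where $\ch_{(i)}$ is the component of degree $i$.

\begin{lem}\label{lem:example}
For each $r\geq1$ there is a finite family over $\C P^r$ with $V=\R^2$ and $\dim K_x\leq r$, such that $\langle h^{r-1},\JSF\rangle=1/r$.
\end{lem}

\begin{proof}
By Segal's theorem (\cite{Segal}; see also \cite[Section 2]{Kubota}), the homotopy classes of $*$-homomorphisms $C_0(\R^2)\to C(X)\otimes\mathbb K$, for a finite complex $X$, form the connective $K$-group $k^2(X)$. The index class is the natural map $k^2(X)\to K^2(X)=K^0(X)$, whose image consists of the classes of rank zero. So some family over $\C P^r$ has index class $[\mathcal O(1)]-1$. A finite model of it is a map from $\C P^r$ to the space $\cX$ formed over a point, with $n=2$.

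Let $2\leq s\leq N$. Splitting off the traces shows that $C_2(s)\setminus\{0\}$ is homotopy equivalent to the join of $S^1$ with a nonempty polyhedron. So it is simply connected. By Lemma \ref{lem:cone} and the Hurewicz theorem, the pair $(C_2(s),C_2(s)\setminus\{0\})$ is $(2s-1)$-connected. The same then holds for the pair of bundles $(O_s,O_s\setminus\Sigma_s)$. It holds for $(\cX\setminus Z_{s+1},\cX\setminus Z_s)$ as well, because the open cover \eqref{eq:cover} is a homotopy pushout. Consequently $(\cX,\cX\setminus Z_{r+1})$ is $(2r+1)$-connected, and our map can be deformed into $\cX\setminus Z_{r+1}$.

This deformation does not change the index class. By \eqref{eq:chtriv},
\[
\langle h^{r-1},\JSF\rangle=(r-1)!\int_{\C P^r}\frac{c_1(\mathcal O(1))^r}{r!}=\frac1r .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:denom}]
By Lemma \ref{lem:model} we may assume that $\varphi$ is given by a section of $\cX$.

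First let $n\geq3$. Let $\eta:\cA\to(\Q/\Z)^o[n]$ be the reduction modulo $\Z$ of the morphism $\tau$ of the tautological family. It vanishes over $\cX\setminus Z_2$ by Proposition \ref{prp:tau} (4). Hence $l_r\eta_r=0$ by Lemma \ref{lem:extend}. Truncation commutes with pull-back, so the same equation holds over $B$.

Over $B$, the cone of $\cA_r\to\cA$ is zero if $r=m$. If $r=\lfloor i/2\rfloor+1$, its cohomology sheaves lie in degrees at least $2r>i$. In either case $a\in H^i(B;\cA)$ lifts to $H^i(B;\cA_r)$. Therefore $l_r\rho_!(a)$ maps to zero in $H^{i+n}(B;(\Q/\Z)^o)$, which means that it is integral. For $n=1$ the same argument works without the factor $l_r$.

For $n=2$ we suspend. Put $S^1=\R\cup\{\infty\}$, and define a family $\varphi'$ over $B\times S^1$, with bundle $V\oplus\R$, by $\varphi'_{(x,t)}(f)=\varphi_x(f(\,\cdot\,,t))$. Its space of null lines is $\cZ\times\{0\}$, and its joint kernels have dimension at most $m$. After pull-back by $q\times\mathrm{id}$, it splits into the eigenline bundles $L_i$, with eigenvalues $(\lambda_i,t)$. Proposition \ref{prp:tau} (2) and Lemma \ref{lem:split} give
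\begin{equation}\label{eq:susp}
\rho'_!(a)=\pm\,\rho_!(a)\times e,
\end{equation}
where $e$ generates $H^1(S^1;\Z)$. We apply the case $n=3$ and integrate over $S^1$. This proves (1), and (2) is the case $i=d-n$.

For (3), let $1\leq s\leq r$. Take the family over $\C P^s$ from Lemma \ref{lem:example}, suspend it $n-2$ times, and pull it back to the product with a torus of dimension $d-n-2s+2\geq0$. The result is a family over a closed oriented $d$-manifold, with trivial $V$ of rank $n$ and $\dim K_x\leq s\leq m$. By \eqref{eq:susp}, its cycle takes the value $\pm1/s$ on the product of $h^{s-1}$ with the top class of that torus. The disjoint union of these families has all the values $1/s$ with $s\leq r$. These generate $l_r^{-1}\Z$, and by (2) no other values occur.
\end{proof}

Lemma \ref{lem:extend} also shows that the weights at the singular points are forced by those at the simple eigenvalues.

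\begin{cor}
Let $n\neq2$. Suppose that a morphism $\tau':\cA\to\Q^o[n]$ is assigned to every finite family with $V$ of rank $n$, and that $\tau'$ satisfies {\rm(1)} and {\rm(4)} of Proposition \ref{prp:tau}. Then $\tau'=\tau$ for every family on a trivial bundle $B\times\C^N$ over a closed manifold.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:extend} to $\tau'-\tau$ over $\cX$, with $G=\Q$ and $r=N$, and pull back to $B$.
\end{proof}

We close with the consequence for spectral multiplicity.

\begin{cor}\label{cor:mult}
Let $\varphi$ be a commuting family over a closed manifold $B$, with $V=B\times\R^n$. Suppose that, for some $j$, the class $j!\,\ch_{(n+2j)}(\varphi_*b)$ takes on some integral homology class a value whose reduced denominator is divisible by a prime power $p^e>1$. Then every $\lambda\in\R^n$ is a joint eigenvalue of multiplicity at least $p^e$ at some point of $B$.
\end{cor}

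\begin{proof}
Translating all eigenvalues is a homotopy, so we may assume that $\lambda=0$. Put $m=\max_x\dim K_x$. By \eqref{eq:chtriv} we have $m\geq1$, and by Theorem \ref{thm:denom} (1) the number $p^e$ divides $\lcm(1,\ldots,m)$. Hence $m\geq p^e$.
\end{proof}

\end{document}
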